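\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Slope bounds for tight closure]
{An elementary proof of the slope bounds for tight closure
in graded dimension two}
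\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's inclusion and exclusion bounds for
the tight closure of a homogeneous $R_+$-primary ideal in a normal
standard-graded ring of dimension two, and of the resulting vanishing
theorem. It covers solid closure in characteristic zero and the uniform
statement for large primes. The geometry needed is Riemann-Roch and
Serre duality on curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I=(f_1,\ldots,f_n)$ be a homogeneous $R_+$-primary ideal in a
normal standard-graded domain $R$ of dimension two. The relations among
the $f_i$ form a vector bundle $\cR$ on the curve $Y=\Proj R$. Write
$\cF=\cR^\vee$ and $\delta=\deg\cO_Y(1)$. The main result of Brenner's
paper \cite[Theorems 6.4, 7.3, 8.1 and 8.4]{slopes} is the pair of bounds
$$
R_{\geq\bar\mu_{\max}(\cF)/\delta}\ \subseteq\ I^*\ \subseteq\
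I+R_{\geq\mu_{\min}(\cF)/\delta}\, ,
$$
together with the formula for $I^*$ which they give when $\cR$ is
(strongly) semistable. Here $I^*$ is the tight closure in positive
characteristic and the solid closure in characteristic zero. The first
bound holds in every characteristic. The second holds in characteristic
zero and, with the slope of the generic fiber, for $p\gg0$.

The proof in \cite{slopes} asks whether the complement of a divisor in a
projective bundle over $Y$ is affine. The answer draws on the ampleness
criteria of Hartshorne-Miyaoka and of Barton, and through them on those
of Seshadri and Kleiman, on the ampleness of exterior and divided powers,
on Gieseker's theorem about extensions, and on big divisors. A Noetherian
induction over a universal forcing algebra then makes the condition
$p\gg0$ independent of the element tested. For the first bound in positive
characteristic Brenner later found a direct argument
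\cite{linear}, \cite[\S5]{survey}, which we repeat. For the remaining
statements, the later accounts known to us
\cite[\S2]{plus}, \cite[\S5]{survey} still rely on ample bundles.

The proof given here uses no projective bundles and no ampleness or
affineness criteria. Nor does it quote the semistability of tensor
products, which would only move the difficulty elsewhere.

In section \ref{sectioncovers} we prove the one fact about bundles that
we need, a vanishing statement for symmetric powers in characteristic zero
(Proposition \ref{vanishing}). It is classical, being a consequence of
the theorem of Narasimhan and Seshadri; see \cite[\S1]{bostchen} for its
history and for a proof based on nef divisors. We obtain it by filtering
the bundle with invertible sheaves on a finite cover. Approximations of
this kind are also known, see \cite{dejongstarr}, \cite{spectrum} and
\cite{langer}. The idea of our construction, to factor a binary form in
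rank two and then to use induction on the rank, comes from the geometry
of numbers, namely from the absolute Siegel lemma of Roy and Thunder
\cite{roythunder}.

In section \ref{sectionforcing} we write the local cohomology of a
forcing algebra as a direct limit of cohomology groups of symmetric powers
on $Y$. In high degrees the maps of this system are injective, which gives
the inclusion bound (Theorem \ref{inclusion}). In low degrees its terms
are eventually zero, which gives the exclusion bound
(Theorem \ref{exclusionzero}). To pass to large primes we adjoin to the
$f_i$ a whole basis of $(R/I)_m$. The enlarged sheaf of relations is still
negative, and this one bundle excludes all elements of degree $m$
simultaneously (Theorem \ref{exclusionp}). The vanishing theorem follows
in section \ref{sectionvanishing}.

\section{Invertible subbundles on finite covers}
\label{sectioncovers}

Let $Y$ be a smooth connected projective curve of genus $g$ over an
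algebraically closed field $K$. A \emph{cover} is a finite $K$-morphism
$\varphi:Z\to Y$ from another such curve. A \emph{subbundle} of a vector
bundle is a subsheaf with locally free quotient, so subbundles correspond
to subspaces of the generic fiber.

For a bundle $\cE\neq0$ put $\mu(\cE)=\deg\cE/\operatorname{rk}\cE$.
The largest slope of a non-zero subsheaf is $\mu_{\max}(\cE)$, and
$\mu_{\min}(\cE)=-\mu_{\max}(\cE^\vee)$. The supremum of
$\mu_{\max}(\varphi^*\cE)/\deg\varphi$ over all covers is
$\bar\mu_{\max}(\cE)$. The bundle is \emph{semistable} if
$\mu_{\max}=\mu$, or equivalently $\mu_{\min}=\mu$. It is
\emph{strongly semistable} if it stays semistable on every cover, that is,
if $\bar\mu_{\max}=\mu$.

For the rest of this section $K$ has characteristic zero.

\begin{definition}
For a bundle $\cV\neq 0$ on a cover $\varphi:Z\to Y$ put
$\deg_Y\cV=\deg\cV/\deg\varphi$. Let $\lambda(\cV)$ be the supremum of
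$\deg_Y\cL$, where $\cL$ runs through the invertible subbundles of the
pull-backs of $\cV$ to all covers of $Z$.
\end{definition}

For $Z=Y$ this is the stable upper degree of \cite{bostchen}. Pulling back
does not change $\deg_Y$, and $\lambda$ does not increase when we pull back
or pass to a subbundle.

\begin{lemma}
\label{galois}
Every bundle $\cE\neq0$ on $Y$ satisfies $\lambda(\cE)\leq\mu_{\max}(\cE)$.
\end{lemma}

\begin{proof}
Let $\cL\subseteq\varphi^*\cE$ be an invertible subbundle. We may enlarge
the cover so that it is Galois. The conjugates of $\cL$ span a
Galois-stable subspace of the generic fiber. This subspace is defined over
$K(Y)$, so it is the generic fiber of $\varphi^*\cV$ for a subbundle
$\cV\subseteq\cE$, say of rank $s$. The direct sum of $s$ generically
independent conjugates injects into $\varphi^*\cV$. Taking determinants
gives $s\deg_Y\cL\leq\deg\cV\leq s\,\mu_{\max}(\cE)$.
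\end{proof}

\begin{lemma}
\label{ranktwo}
A bundle $\cN$ of rank two on a cover $Z$ of $Y$ satisfies
$\deg_Y\cN\leq2\lambda(\cN)$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Z$ multiplies both sides by the same factor, so let
$Z=Y$. For $t\geq 1$ choose an invertible sheaf $\cM$ of degree
$\lfloor t\mu(\cN)\rfloor-g$. The symmetric power $S^t\cN$ has slope
$t\mu(\cN)$, so $\chi(S^t\cN\otimes\cM^{-1})>0$ by Riemann-Roch.
Hence $\cM$ embeds into $S^t\cN$.

The generic fiber of $\cM$ is spanned by a binary form of degree $t$ over
$K(Y)$. On a suitable cover $\varphi$ this form is a product of linear
forms, which span invertible subbundles
$\cL_1,\ldots,\cL_t\subseteq\varphi^*\cN$. A product of non-zero linear
forms is non-zero, so the multiplication
$\cL_1\otimes\cdots\otimes\cL_t\to S^t\varphi^*\cN$ is injective on every
fiber. Its image is therefore a subbundle. It has the same generic fiber as
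$\varphi^*\cM$, and so contains $\varphi^*\cM$. Thus
$$
t\lambda(\cN)\ \geq\ \sum_i\deg_Y\cL_i\ \geq\ \lfloor t\mu(\cN)\rfloor-g\, .
$$
Divide by $t$ and let $t\to\infty$.
\end{proof}

\begin{lemma}
\label{flag}
Let $\cV$ be a bundle on a cover of $Y$, and let $a>\lambda(\cV)$ be a real
number. Then on some further cover $\cV$ has a filtration whose quotients
are invertible sheaves with $\deg_Y<a$.
\end{lemma}

\begin{proof}
We use induction on the rank, the case of rank one being trivial. Put
$\lambda=\lambda(\cV)$. After a pull-back there is an invertible subbundle
$\cL\subset\cV$ with $2\lambda-a<\deg_Y\cL\leq\lambda$. Let $\cM$ be an
invertible subbundle of a pull-back of $\cV/\cL$. Its preimage $\cN$ in the
pull-back of $\cV$ is a subbundle of rank two, so Lemma \ref{ranktwo} gives
$$
\deg_Y\cL+\deg_Y\cM=\deg_Y\cN\leq2\lambda\, .
$$
Hence $\lambda(\cV/\cL)\leq2\lambda-\deg_Y\cL<a$, and the induction
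hypothesis applies to $\cV/\cL$.
\end{proof}

\begin{proposition}
\label{vanishing}
Let $K$ have characteristic zero. Let $\cE\neq0$ be a bundle and $\cL$ an
invertible sheaf on $Y$, and let $t\geq1$.
\begin{enumerate}
\item If $t\mu_{\max}(\cE)+\deg\cL<0$, then $H^0(Y,S^t\cE\otimes\cL)=0$.
\item If $t\mu_{\min}(\cE)+\deg\cL>2g-2$, then $H^1(Y,S^t\cE\otimes\cL)=0$.
\item If $t\mu_{\min}(\cE)+\deg\cL>2g-1$, then $S^t\cE\otimes\cL$ is
globally generated.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $S^t\cE$ is a direct summand of $\cE^{\otimes t}$, it suffices to
prove the three statements for $\cE^{\otimes t}$. For (i) choose
$a>\mu_{\max}(\cE)$ with $ta+\deg\cL<0$. By Lemmas \ref{galois} and
\ref{flag}, some $\varphi^*\cE$ has a filtration with invertible quotients
of $\deg_Y<a$. Then $\varphi^*(\cE^{\otimes t}\otimes\cL)$ has a filtration
with invertible quotients of $\deg_Y<ta+\deg\cL<0$, so it has no non-zero
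section. Statement (ii) is Serre dual to (i) for $\cE^\vee$ and
$\omega_Y\otimes\cL^{-1}$. Statement (iii) follows from (ii) for the
sheaves $\cL(-P)$, $P\in Y$.
\end{proof}

\section{Forcing algebras and symmetric powers}
\label{sectionforcing}

The following notation is in force from now on.

\begin{situation}
\label{situation}
Let $K$ be a field and $R$ a standard-graded $K$-algebra of dimension two
for which $R_{\bar K}$ is a normal domain. The curve $Y=\Proj R_{\bar K}$
has genus $g$, and $\delta=\deg\cO_Y(1)$. The ideal $I=(f_1,\ldots,f_n)$ is
$R_+$-primary, with $f_i$ homogeneous of degree $d_i$. The sheaf of
relations $\cR$ and its twists are given by the exact sequences
\begin{equation}
\label{presenting}
0\lra\cR(m)\lra\bigoplus_{i=1}^n\cO_Y(m-d_i)
\xrightarrow{\ f_1,\ldots,f_n\ }\cO_Y(m)\lra0\, .
\end{equation}
Its dual $\cF=\cR^\vee$ has slope $\delta(d_1+\cdots+d_n)/(n-1)$.
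\end{situation}

In characteristic $p>0$, the statement $f_0\in I^*$ means that there is a
$z\neq0$ with $zf_0^q\in I^{[q]}=(f_1^q,\ldots,f_n^q)$ for all large powers
$q$ of $p$. If $f_0$ is homogeneous, we may replace $z$ by any of its
non-zero homogeneous components.

In characteristic zero, $f_0\in I^*$ means that
$$
H^2_{R_+}(B)\neq0\, ,\qquad\text{where }
B=R[T_1,\ldots,T_n]/(f_0+f_1T_1+\cdots+f_nT_n)\, .
$$
This is Hochster's definition of solid closure \cite{hochster} in our
situation. Indeed, that definition asks for the non-vanishing of the top
local cohomology of the forcing algebra $B$ over the completions of $R$ at
maximal ideals, modulo minimal primes. Away from $R_+$ the condition is
automatic, because $B$ becomes a polynomial ring. At $R_+$ the completion is
a normal domain, and completing does not change the local cohomology.

\begin{remark}
\label{reduction}
In either case $I^*$ is an ideal containing $I$ (see \cite{hochster} for
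solid closure), and $I^*=R\cap(IR_{\bar K})^*$. The equality follows for
solid closure by flat base change, and for tight closure by expanding $z$
in a $K$-basis of $\bar K$. In the proofs we may therefore take $K=\bar K$.
Then $R_j=H^0(Y,\cO_Y(j))$ for all $j$, by normality. Moreover $I^*$ is
stable under the action of $K^\times$ given by the grading, so it is
homogeneous (compare \cite[\S2]{dagger}). Hence only homogeneous elements
$f_0$ have to be tested.
\end{remark}

Let $K=\bar K$ and $f_0\in R_m$. Let $\cR'$ be the sheaf of relations for
$f_0,f_1,\ldots,f_n$, and put $\cG=\cF(-m)$ and $\cG'=\cR'(m)^\vee$. Taking
the coefficient of $f_0$ in a relation gives an exact sequence
$0\to\cR(m)\to\cR'(m)\to\cO_Y\to0$. Its dual provides a nowhere vanishing
section $T_0$ of $\cG'$ with cokernel $\cG$. For $t\geq1$ we get exact
sequences
\begin{equation}
\label{symmetric}
0\lra S^{t-1}\cG'\xrightarrow{\ T_0\ }S^t\cG'\lra S^t\cG\lra0\, .
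\end{equation}

\begin{lemma}
\label{limit}
With transition maps induced by \eqref{symmetric},
$$
H^2_{R_+}(B)\cong\bigoplus_{j\in\mathbb Z}\ \varinjlim_t\
H^1\bigl(Y,(S^t\cG')(j)\bigr)\, .
$$
\end{lemma}

\begin{proof}
Let $M$ be the graded $R$-module with generators $T_0,\ldots,T_n$ of degrees
$0,m-d_1,\ldots,m-d_n$ and with the single relation $\sum_{i=0}^nf_iT_i=0$.
Its sheaf is $\cG'$, so the sheaf of $S^tM$ is $S^t\cG'$. We obtain $B$
from the symmetric algebra of $M$ by setting $T_0=1$. Thus $B$ is the
direct limit of the modules $S^tM$ under multiplication by $T_0$. Finally,
local cohomology commutes with direct limits, and
$H^2_{R_+}(N)_j=H^1(Y,\widetilde N(j))$ for every graded module $N$.
\end{proof}

\section{Tight closure: the inclusion bound}
\label{sectioninclusion}

The next theorem contains \cite[Theorem 6.4]{slopes}. The argument for
positive characteristic is that of \cite{linear}.

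\begin{theorem}
\label{inclusion}
In Situation {\rm\ref{situation}} we have $R_m\subseteq I^*$ whenever
$m\delta\geq\bar\mu_{\max}(\cF)$. In characteristic zero it is enough that
$m\delta\geq\mu_{\max}(\cF)$.
\end{theorem}

\begin{proof}
Let $f_0\in R_m$. In characteristic zero we have $\mu_{\max}(\cG)\leq0$, so
$H^0(Y,(S^t\cG)(-2))=0$ for all $t\geq1$ by Proposition \ref{vanishing}(i).
By \eqref{symmetric}, all transition maps for $j=-2$ in Lemma \ref{limit}
are injective. The initial term $H^1(Y,\cO_Y(-2))$ has dimension
$2\delta+g-1>0$. Hence $H^2_{R_+}(B)\neq0$.

In characteristic $p$ choose $0\neq z\in R_e$ with $e\delta>2g-2$. Let
$\Phi:Y\to Y$ be the $q$-th power Frobenius morphism. It is a cover of
degree $q$ once the $K$-structure of its source is twisted, so
$\mu_{\max}(\Phi^*\cG)\leq0$. By Serre duality
$H^1(Y,\Phi^*(\cR(m))\otimes\cO_Y(e))=0$. Now pull back \eqref{presenting}
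by $\Phi$, twist by $\cO_Y(e)$ and take global sections. This shows
$R_{qm+e}\subseteq I^{[q]}$, so $zf_0^q\in I^{[q]}$ for every $q$.
\end{proof}

\section{Tight closure: the exclusion bound}
\label{sectionexclusion}

We first observe that a negative sheaf of relations stays negative when
new generators are added. For $s=1$ this is the numerical step in
Gieseker's theorem on extensions \cite{gieseker}; compare the proof of
\cite[Proposition 2.1]{plus}.

\begin{lemma}
\label{adjoin}
In Situation {\rm\ref{situation}} let $K=\bar K$ and
$m\delta<\mu_{\min}(\cF)$. Let $h_1,\ldots,h_s\in R_m$ be linearly
independent modulo $I$, and let $\cE_s$ be the kernel of
\begin{equation}
\label{enlarged}
(f_1,\ldots,f_n,h_1,\ldots,h_s):\
\bigoplus_{i=1}^n\cO(m-d_i)\oplus\cO^s\lra\cO(m)\, .
\end{equation}
Then $\mu_{\max}(\cE_s)<0$.
\end{lemma}

\begin{proof}
For $\cE_0=\cR(m)$ this is the hypothesis. For $s\geq1$ the last coordinate
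gives a map $\cE_s\to\cO_Y$ with kernel $\cE_{s-1}$, and
$\mu_{\max}(\cE_{s-1})<0$ by induction. Suppose that
$0\neq\cV\subseteq\cE_s$ has degree $\geq0$. The kernel and the image of
$\cV\to\cO_Y$ have degree $\leq0$, so both have degree $0$. Then the kernel
is zero and the image is $\cO_Y$. Hence $\cE_s$ has a global section with
last coordinate $1$. This is a linear dependence of the $h_j$ modulo $I$,
a contradiction.
\end{proof}

\begin{theorem}
\label{exclusionzero}
In Situation {\rm\ref{situation}} let $K$ have characteristic zero. Then
$$
I^*\subseteq I+R_{\geq\mu_{\min}(\cF)/\delta}\, .
$$
\end{theorem}

\begin{proof}
Let $f_0\in R_m$ with $f_0\notin I$ and $m\delta<\mu_{\min}(\cF)$. Lemma
\ref{adjoin} with $s=1$ gives $\mu_{\min}(\cG')>0$. By Proposition
\ref{vanishing}(ii), for each $j$ the group $H^1(Y,(S^t\cG')(j))$ vanishes
for $t\gg0$. So $H^2_{R_+}(B)=0$ by Lemma \ref{limit}.
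\end{proof}

The statement for large primes concerns a family as in
\cite[Situation 7.1]{slopes}.

\begin{situation}
\label{relative}
Let $D\supseteq\mathbb Z$ be a one-dimensional normal domain of finite type
over $\mathbb Z$, with quotient field $Q$. Let $A$ be a flat standard-graded
$D$-algebra whose geometric fibers are normal domains of dimension two. Let
$f_1,\ldots,f_n\in A_+$ be homogeneous of degrees $d_i$ and without common
zero on $X=\Proj A$. For every homomorphism from $D$ to a field $K$, the
\emph{fiber} $R=A\otimes_DK$ with $I=(f_1,\ldots,f_n)R$ is as in Situation
\ref{situation}. The degree $\delta$ is the same for all fibers. We write
$\cF_\eta$ for the bundle $\cF$ of the fiber over $\bar Q$.
\end{situation}

Together with Theorem \ref{exclusionzero}, the following result contains
\cite[Theorem 7.3]{slopes}. Note that $p_0$ does not depend on the element
tested.

\begin{theorem}
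\label{exclusionp}
In Situation {\rm\ref{relative}} there is a number $p_0$ such that in every
fiber of characteristic $p>p_0$
$$
I^*\subseteq I+R_{\geq\mu_{\min}(\cF_\eta)/\delta}\, .
$$
\end{theorem}

\begin{proof}
Only finitely many degrees $m\geq 0$ satisfy
$m\delta<\mu_{\min}(\cF_\eta)$, so we may fix one of them. We may also
invert a non-zero element of $D$, since this removes only finitely many
closed points. Thus we may assume that $(A/(f_1,\ldots,f_n))_m$ is a free
$D$-module, with a basis represented by $h_1,\ldots,h_s\in A_m$. Let $\cE$
be the kernel of the surjection \eqref{enlarged}, now formed on $X$. It is
locally free, and its formation commutes with base change.

Over $\bar Q$ we have $\mu_{\min}(\cE^\vee)>0$ by Lemma \ref{adjoin}. By
Proposition \ref{vanishing}(iii) there is a $t\geq1$ such that
$(S^t\cE^\vee)(-1)$ is globally generated over $\bar Q$, and hence over
$Q$. Clearing denominators gives a homomorphism
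\begin{equation}
\label{surjection}
\cO_X(1)^{\oplus N}\lra S^t\cE^\vee
\end{equation}
which is surjective on the generic fiber. The support of its cokernel has
closed image in $\Spec D$, and this image misses the generic point. After
inverting one more element of $D$, the map \eqref{surjection} is surjective.

Now consider a fiber $R$ of characteristic $p$, with $K=\bar K$, and
restrict $\cE$ to its curve $Y$. Suppose that $f_0\in R_m$ lies in $I^*$
but not in $I$. Subtracting an element of $I$, we may write
$f_0=\sum_jc_jh_j$ with $c_j\in K$ not all zero. For some fixed
$0\neq z\in R_e$ and all large $q$ there is a homogeneous equation
$$
a_1f_1^q+\cdots+a_nf_n^q+zc_1^qh_1^q+\cdots+zc_s^qh_s^q=0\, .
$$
Its coefficients form a non-zero section of $(\Phi^*\cE)(e)$, where $\Phi$
is the $q$-th power Frobenius morphism. This section is a non-zero map
$\Phi^*\cE^\vee\to\cO_Y(e)$. We compose its $t$-th symmetric power with the
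pull-back of the surjection \eqref{surjection} and obtain a non-zero map
$$
\cO_Y(q)^{\oplus N}\lra S^t\Phi^*\cE^\vee\lra\cO_Y(te)\, .
$$
Hence $q\leq te$ for all large $q$, which is absurd.
\end{proof}

\section{Tight closure: the vanishing theorem}
\label{sectionvanishing}

For a semistable sheaf of relations the two bounds meet, and we recover
\cite[Theorems 8.1 and 8.4]{slopes}.

\begin{theorem}
\label{main}
Put $k=\lceil(d_1+\cdots+d_n)/(n-1)\rceil$. The equality
$$
(f_1,\ldots,f_n)^*=(f_1,\ldots,f_n)+R_{\geq k}
$$
holds in each of the following cases.
\begin{enumerate}
\item In Situation {\rm\ref{situation}}, if $K$ has characteristic zero and
$\cR$ is semistable.
\item In Situation {\rm\ref{relative}} with $\cF_\eta$ semistable, for every
fiber of characteristic $p>p_0$ on which $\cR$ is strongly semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mu=\delta(d_1+\cdots+d_n)/(n-1)$, so that
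$R_{\geq k}=R_{\geq\mu/\delta}$. In case (i) we have
$\mu_{\max}(\cF)=\mu_{\min}(\cF)=\mu$, and Theorems \ref{inclusion} and
\ref{exclusionzero} apply. In case (ii) we have
$\bar\mu_{\max}(\cF)=\mu_{\min}(\cF_\eta)=\mu$, and Theorems
\ref{inclusion} and \ref{exclusionp} apply.
\end{proof}

\end{document}
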